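# Strong transitivity on hovels, one half-apartment at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciobotaru and Rousseau gave conditions under which a group acts strongly transitively on an affine ordered hovel if and only if it does so on the twin building at infinity. We give a short proof that uses no strongly regular elements. A limit of commutators treats two apartments that share a half-apartment, and an induction along a gallery does the rest. The proof also shows that their hypothesis (AGT) on factors of affine type is unnecessary.

## 1. Introduction

Let $\Delta$ be an affine ordered hovel (also called a masure), with twin building at infinity $\partial\Delta$. Let $G$ be a group of vectorially Weyl automorphisms of $\Delta$. For a chamber $c$ of $\partial\Delta$, write $G_c$ for its stabilizer, $G_c^0$ for the group of elements of $G_c$ that fix a point of $\Delta$, and $\operatorname{Opp}(c)$ for the set of chambers opposite $c$. Consider the following conditions, whose terms are recalled in Section 2.

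* **(Top)** For every $c$, the $G_c^0$-orbits in $\operatorname{Opp}(c)$ are closed in $\operatorname{Opp}(c)$ for the cone topology.
* **(LST)** The stabilizer of each pair of opposite panels at infinity acts strongly transitively on the associated panel tree.
* **(AGT)** Some element of $G$ acts on an apartment as a translation whose vector is annihilated by no imaginary root of an affine component of the root system. (This is required only if such a component exists.)

**Theorem A** (Ciobotaru–Rousseau [CR, Theorem 1.5]). *Let $\Delta$ be thick, semi-discrete and not a tree, and let $G$ satisfy (Top), (LST) and (AGT). Then $G$ is strongly transitive on $\Delta$ if and only if it is strongly transitive on $\partial\Delta$.*

### Previous work

For thick simplicial Euclidean buildings with their complete apartment system, the equivalence was proved by Caprace and Ciobotaru [CC] in the locally compact case and by Kramer and Schillewaert [KS] in general. Completeness is essential in [KS]. Ciobotaru, Mühlherr and Rousseau [CMR, Theorem 1.7] proved the equivalence for every thick hovel, assuming (Top) and that $G$ contains a *strongly regular* element. This is an element that translates some apartment by a vector in an open vectorial chamber.

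Both [CR] and [CMR] reach Theorem A in three stages:

1. They construct a strongly regular element. In [CR] this uses approximate coroot translations and the finite/affine/indefinite trichotomy for generalized Cartan matrices. This is where (AGT) enters.
2. They determine the dynamics of such an element on the chambers at infinity.
3. They apply a criterion for strong transitivity. In [CR] it passes from sector germs to local chambers and then to local faces, using theorems that place two opposite sectors, or two local chambers with a common face, in one apartment.

### What is new

Our proof drops the first two stages and replaces the third by a direct induction. It needs only a translation across one wall at a time:

* **(Tr)** For every apartment $A$ and wall $M$ of $A$, some $t\in G$ stabilizes $A$ and acts on it as a translation with $tM\neq M$.

**Theorem B.** *Let $\Delta$ be a thick affine ordered hovel and $G$ a group of vectorially Weyl automorphisms. Then $G$ is strongly transitive on $\Delta$ if and only if it is strongly transitive on $\partial\Delta$ and satisfies (Top) and (Tr).*

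Condition (Tr) follows at once from (LST), so **Theorem A holds without (AGT)**. Theorem B also contains [CMR, Theorem 1.7]. Both deductions are in Section 5. Unlike those results, Theorem B applies to groups with no strongly regular element, such as split loop groups [CR, Remark 6.3].

No result of [CC], [CR], [CMR] or [KS] is used. Beyond the basic definitions, we quote two facts from Rousseau's foundational paper [R]: the description of panel trees, which is needed to state (LST), and the branching of walls in a thick hovel. Neither concerns group actions, and both are also used in [CR].

Several ideas have precedents. The homomorphism $\tau$ below and the use of closed orbits come from [CC]. Commutators and the reduction to half-apartments appear, for Euclidean buildings, in [KS]. Folding along a gallery is a classical argument for Moufang buildings, and Hébert [H, §3] splits apartments of hovels in a similar way. The construction of reflections in Section 5 is the standard one, as in [CR].

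## 2. Definitions and standard facts

We use the axioms (MA1)–(MA4) and (MAO) of [R], reproduced in [CR, §2], and recall what we need.

**Apartments.** A hovel is covered by apartments. Each is a finite-dimensional real affine space with a family of hyperplanes, its walls. Every wall is parallel to infinitely many others and bounds two closed *half-apartments*. The reflections in the walls generate the affine Weyl group $W^a$, whose linear part is $W^v$. An isomorphism of apartments is *Weyl* if, read in charts, it lies in $W^a$. It is *vectorially Weyl* if its linear part lies in $W^v$.

A set *contains* a filter if it contains a member of the filter. A map *fixes* a filter if it fixes a member. Throughout, "fixes" means "fixes pointwise".

**Chambers at infinity.** A sector is a translate of an open vectorial chamber. The chambers of $\partial\Delta$, called simply *chambers* below, are the germs at infinity of sectors. We write $\partial A$ for the set of chambers contained in $A$. The group $W^v$ is simply transitive on those of each sign. Hence:

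**(F1)** *A vectorially Weyl automorphism of an apartment that stabilizes a chamber is a translation.*

Axiom (MA3) gives:

**(F2)** *A chamber lies in a common apartment with any given point, and with any other given chamber. In particular, two chambers of the same sign are joined by a gallery.*

**Strong transitivity.** Axioms (MA2) and (MA4) have the following form. If apartments $A,B$ contain a filter $F$ of one of certain listed kinds, then they contain its enclosure $\operatorname{cl}_A(F)$, and some Weyl isomorphism $A\to B$ fixes that enclosure. Together they apply to the union of a chamber with a point or with another chamber. About $\operatorname{cl}_A(F)$ we need only that it is a filter generated by convex members of $F$.

The group $G$ is *strongly transitive on $\Delta$* if the isomorphisms in these two axioms can always be chosen to be restrictions of elements of $G$.

**(F3)** *If $A$ and $B$ share a chamber $c$, there is a unique affine map $\varphi_{A,B}\colon A\to B$ fixing $c$. It is a Weyl isomorphism and fixes $A\cap B$. If $A$ and $B$ share two opposite chambers, then $A=B$.*

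Indeed, for each $x\in A\cap B$ the axioms give a Weyl isomorphism fixing $c$ and $x$, and affine maps that agree on a sector are equal. For the last assertion, two sectors of opposite directions have convex hull $A$. So $A\subset B$, and the bijection $\varphi_{A,B}$ is the inclusion.

Apartments of $\Delta$ thus correspond bijectively to twin apartments of $\partial\Delta$. The group $G$ is *strongly transitive on $\partial\Delta$* if, for each sign, it is transitive on the pairs $(A,c)$ with $c\in\partial A$ of that sign.

**Panel trees** [R, §4.6]. Let $\sigma,\sigma'$ be opposite panels at infinity. The union of the apartments having both at infinity is a product $T\times\mathbb R^{N-1}$, where $N$ is the dimension of an apartment and $T$ is a real tree. The chambers containing $\sigma$ are identified with a set of ends of $T$. The apartments in question are the sets $\ell\times\mathbb R^{N-1}$, where $\ell$ is a line joining two of these ends, and each contains the two corresponding chambers. Their walls in the direction of $\sigma$ are the sets $\{v\}\times\mathbb R^{N-1}$ with $v$ a vertex of $T$. Branch points are vertices, and $T$ is simplicial if $\Delta$ is semi-discrete.

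**(F4)** *If a chamber $d$ is adjacent to a chamber of $\partial A$, then some wall cuts $A$ into two half-apartments, each of which lies in an apartment containing $d$.*

This is trivial if $d\in\partial A$. Otherwise, let $\sigma$ be the common panel and $\sigma'$ its opposite in $A$. The line of $A$ and the end $d$ span a tripod in $T$, whose centre gives the wall.

**(F5)** [R, Proposition 2.9]. *Let $\Delta$ be thick, and let a wall $M$ cut an apartment into halves $H_1,H_2$. There is a half-apartment $H_3$ such that, for all $i\ne j$, $H_i\cap H_j=M$ and $H_i\cup H_j$ is an apartment.*

**The cone topology.** Fix a base point $o\in\Delta$. Choose an ideal point $\xi_c$ inside each chamber $c$, with opposite points for opposite chambers. The ray $[o,\xi_c)$ can be drawn in any apartment containing $o$ and $c$. The cone topology is generated by the sets
$$\{d:\ [o,r]\subsetneq[o,\xi_d)\cap[o,\xi_c)\},\qquad c\text{ a chamber},\quad r\in[o,\xi_c).$$
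Membership of $d$ in such a set is witnessed by a bounded segment of $[o,\xi_d)$. So $d_n\to d$ whenever each bounded segment of $[o,\xi_d)$ lies in $[o,\xi_{d_n})$ for all large $n$. We use (Top) for just one, arbitrary, base point.

## 3. Apartments that share a half-apartment

**Proposition 1.** *Suppose that $G$ is strongly transitive on $\partial\Delta$ and satisfies (Top) and (Tr). If apartments $A$ and $B$ share a half-apartment $H$, then $\varphi_{A,B}$ is induced by an element of $G$.*

*Proof.* Since $G$ is transitive on apartments, we may assume that $o\in A$. Let $c$ be the germ of a sector in $H$.

For $h\in G_c$, the map $\varphi_{hA,A}\circ h$ is a translation of $A$ by (F1), say by the vector $\tau(h)$. Thus $h(x)=x+\tau(h)$ on some sector of $A$ with germ $c$. It follows that $\tau$ is a homomorphism to an abelian group, and that its kernel consists of the elements fixing $c$. Such elements lie in $G_c^0$. Conversely, let $h\in G_c$ fix a point $x$, and take an apartment $A'$ containing $x$ and $c$. The translation $\varphi_{hA',A'}\circ h$ fixes $x$, so it is trivial and $h$ fixes $c$. Hence $\ker\tau=G_c^0$.

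Choose $g\in G_c$ with $gA=B$. Choose $t$ as in (Tr) for the wall of $H$, and note that $t\in G_c$. Replacing $t$ by its inverse if necessary, the half-apartments $t^nH$, $n\geq0$, increase and exhaust $A$. The commutators
$$u_n=t^ngt^{-n}g^{-1}$$
lie in $\ker\tau=G_c^0$, and
$$u_nB=t^ngt^{-n}A=t^nB\supset t^nH.$$

Let $a$ and $b$ be the chambers opposite $c$ in $A$ and $B$. The isomorphism $\varphi_{A,u_nB}$ fixes $t^nH$. For large $n$ it therefore fixes $[o,\xi_c)$, and so maps the opposite ray $[o,\xi_a)$ onto $[o,\xi_{u_nb})$. Any given bounded segment of $[o,\xi_a)$ also lies in $t^nH$ for large $n$, and is then fixed. Hence $u_nb\to a$.

By (Top), $b=ua$ for some $u\in G_c^0$. The apartment $uA$ contains $c$ and $b$, so $uA=B$. Since $u$ fixes $c$, it induces $\varphi_{A,B}$. ∎

## 4. From half-apartments to strong transitivity

**Proposition 2.** *Suppose that $\varphi_{A,B}$ is induced by an element of $G$ whenever $A$ and $B$ share a half-apartment. Then $G$ is strongly transitive on $\Delta$.*

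*Proof.* Call a filter $\Omega$ in an apartment $A$ *one-sided* if every wall of $A$ bounds a half-apartment of $A$ containing $\Omega$. A sector germ is one-sided, because each real root has constant nonzero sign on a vectorial chamber.

**Step 1.** *Let $\Omega$ be one-sided in $A$, and let $d$ be any chamber. Then some $g\in G$ fixes $\Omega$ and restricts to a Weyl isomorphism from $A$ onto an apartment containing $d$.*

Take a gallery $d_0,\dots,d_m=d$ with $d_0\in\partial A$, and induct on $m$. If $m=0$, take $g=1$. Otherwise apply (F4) to $d_1$. One of the two half-apartments contains $\Omega$. Let $A_1$ be an apartment containing that half-apartment and $d_1$. By hypothesis some $g_1\in G$ induces the Weyl isomorphism $\varphi_{A,A_1}$. It fixes $\Omega$, so $\Omega$ is one-sided in $A_1$. Apply the induction hypothesis to $A_1$ and $d_1,\dots,d_m$, and compose with $g_1$.

**Step 2.** *If $A$ and $B$ share a chamber $c$, then $\varphi_{A,B}$ is induced by an element of $G$.*

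Apply Step 1 with $\Omega=c$ and with $d$ opposite $c$ in $B$. By (F3), $gA=B$ and $g$ induces $\varphi_{A,B}$.

**Step 3.** *The isomorphisms in (MA2) and (MA4) can be chosen in $G$.*

Let $\varphi\colon A\to B$ be such an isomorphism. It fixes a nonempty convex member $S$ of the relevant enclosure in $A$. In particular $S\subset A\cap B$. It suffices to find an element of $G$ that fixes $S$ and induces a Weyl isomorphism $A\to B$.

Choose $x_0,\dots,x_k\in S$ with the same affine span as $S$, and put
$$\gamma(s)=x_0+\sum_{i=1}^k s^i(x_i-x_0),\qquad 0<s<\tfrac12.$$
This curve lies in $S$ by convexity. Let $\Omega$ be the filter generated by the arcs $\gamma((0,\varepsilon))$. For an affine function $f$ on $A$,
$$f(\gamma(s))=f(x_0)+\sum_{i=1}^k s^i\bigl(f(x_i)-f(x_0)\bigr)$$
is a polynomial in $s$. Its sign is constant for small $s>0$, so $\Omega$ is one-sided. If it vanishes for all small $s>0$, then every $f(x_i)$ is zero. So affine maps that agree on $\Omega$ agree on $S$.

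Apply Step 1 to $\Omega$ and any $d\in\partial B$, obtaining $g$. By Step 2, some $h\in G$ induces $\varphi_{gA,B}$. Since $gA\cap B$ contains $\Omega$, the element $h$ fixes $\Omega$. Thus $hg$ induces a Weyl isomorphism $A\to B$ that agrees with $\varphi$ on $\Omega$, and hence on $S$. So $hg$ fixes $S$. ∎

## 5. Proofs of the theorems

*Proof of Theorem B.* Propositions 1 and 2 prove the "if" direction.

Conversely, let $G$ be strongly transitive on $\Delta$. By the uniqueness in (F3), it induces every $\varphi_{A,B}$. So $G_c^0$ is transitive on the apartments containing $c$, and hence on $\operatorname{Opp}(c)$. This gives (Top). By (F2), any two apartments each share a chamber with a third, so $G$ is transitive on apartments.

Let $M$ be a wall of an apartment $A=H_1\cup H_2$, and take $H_3$ as in (F5). Compose elements of $G$ inducing the maps
$$H_1\cup H_2\longrightarrow H_1\cup H_3\longrightarrow H_2\cup H_3\longrightarrow H_2\cup H_1,$$
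each of which fixes the common half. The composite stabilizes $A$, fixes $M$, and exchanges $H_1$ and $H_2$. Its linear part is a nontrivial element of $W^v$ fixing a vectorial panel, so it acts on $A$ as the reflection in $M$.

The stabilizer of $A$ therefore induces every element of $W^a$. In particular it is transitive on the chambers of each sign in $\partial A$, so $G$ is strongly transitive on $\partial\Delta$. The product of the reflections in $M$ and in a distinct parallel wall gives (Tr). ∎

*Proof of Theorem A, without (AGT).* By Theorem B, it suffices to show that (LST) implies (Tr). Let $M$ be a wall of $A$, and choose opposite panels $\sigma,\sigma'$ at infinity of $M$. Then $A$ and $M$ correspond to a line $\ell$ and a vertex of $\ell$ in the simplicial panel tree. By (LST), the stabilizer of $\ell$ in $G_{\sigma,\sigma'}$ is transitive on the edges of $\ell$. It therefore contains an element $t$ that translates $\ell$ nontrivially. This element stabilizes $A$ and each of the two chambers given by the ends of $\ell$, and it moves $M$. By (F1), it acts on $A$ as a translation. ∎

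Finally, suppose that $G$ is strongly transitive on $\partial\Delta$ and contains a strongly regular element. That element moves every wall of the apartment it translates, and $G$ is transitive on apartments, so its conjugates give (Tr). Hence Theorem B also implies [CMR, Theorem 1.7].
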